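\documentclass[preprint,3p,10pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{frontmatter}

\title{Sums and products of commuting decomposable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded linear operator on a complex Banach space is called {\em decomposable} if every cover of the plane by two open sets splits the space into a sum of two closed invariant subspaces, on which the operator has its spectrum in the respective sets. It is an old problem whether the sum and the product of two commuting decomposable operators must be decomposable.

This paper gives a negative answer to both questions, on Hilbert space. We construct commuting decomposable operators \(A\) and \(B\) such that, for \(f\) analytic near the torus, \(f(A,B)\) is decomposable only if \(f\) depends on a single variable. In every other case, and in particular for \(A+B\) and \(AB,\) it has none of Dunford's property \((C),\) Bishop's property \((\beta)\) and property \((\delta).\) The powers of \(A\) and \(B\) can be kept below any regular rate of growth that violates Beurling's condition, and this is best possible.
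\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

All Banach spaces below are complex, and \(\mathcal B(E)\) stands for the bounded linear operators on \(E.\) An operator \(R \in \mathcal B(E)\) is called {\em decomposable} if, whenever two open sets \(U_1,U_2\) cover \(\mathbb C,\) there are closed invariant subspaces \(Y_1,Y_2\) such that
\begin{align}
\label{dec}
E=Y_1+Y_2, \qquad \sigma(R|Y_1) \subseteq U_1, \qquad \sigma(R|Y_2) \subseteq U_2.
\end{align}
It is called {\em super-decomposable} \cite{LN86} if \(Y_1\) and \(Y_2\) can be taken to be the closures of the ranges of \(P\) and \(I-P\) for some operator \(P\) that commutes with \(R.\) Decomposable operators were introduced by Foia\c{s} \cite{F}. They include normal operators, compact operators and Dunford's spectral operators, and they are the central object of local spectral theory \cite{CF,LN}.

Whether the sum and the product of two commuting decomposable operators are decomposable is a long-standing question. So are the corresponding questions for the weaker properties \((C),\) \((\beta)\) and \((\delta),\) whose definitions are recalled in section \ref{sec:rich}; see \cite[Chapter 6]{LN} and \cite{BM,MN}. For spectral operators, Wermer \cite{W} gave a positive answer on Hilbert space and Kakutani \cite{K} a negative one on Banach spaces. Apostol \cite{Ap} and Neumann \cite{N} obtained a positive answer for decomposable multiplication operators on a semisimple commutative Banach algebra. The closest results that we know concern the single-valued extension property. Miller and Neumann \cite{MN} proved that the sum and the product of two commuting operators with property \((C)\) have it, and Bourhim and Miller \cite{BM} showed that it is not itself preserved under commuting sums and products. Neither result decides the question for decomposable operators, and we know of no earlier counterexample.

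Our aim is to settle all these questions at once. We construct commuting super-decomposable operators \(A\) and \(B\) on a separable Hilbert space such that \(A+B\) and \(AB\) have none of the properties \((C),\) \((\beta)\) and \((\delta).\) In particular, they are not decomposable.

The obstruction resembles an argument in a paper of Lacruz, Le\'on-Saavedra, Petrovic and Zabeti \cite{LLPZ} on extended eigenvalues. They observed that, by analytic continuation, an analytic family of eigenvectors that is total remains total when the eigenvalue is confined to a small disc, and that such a {\em rich point spectrum} must be felt by every operator reached through a nonzero intertwiner. This is incompatible with (\ref{dec}). The theorem of Miller and Neumann rules out analytic families of eigenvectors for \(A+B\) and \(AB,\) and our argument uses quasi-analytic continuation along a curve. Quasi-analytic weights are a classical source of shifts without spectral subspaces, see \cite{LM,Sh}. The new ingredient is a weight on \(\mathbb Z^2\) that is quasi-analytic along every oblique line and uniformly non-quasi-analytic along the rows and the columns.

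The sections proceed in the following order.

In section \ref{sec:rich} we define an analogue of rich point spectrum for subsets of the plane without interior, and we turn it into an obstruction to decomposability.

In section \ref{sec:shifts} we define the weight and two commuting bilateral weighted shifts \(S\) and \(T.\)

In section \ref{sec:dec} we prove that \(S,\) \(T,\) \(A=S \oplus S^\ast\) and \(B=T \oplus T^\ast\) are super-decomposable.

In section \ref{sec:sum} we prove that \(ST\) has rich point spectrum along the unit circle, and we obtain the main result, Theorem \ref{main}.

In section \ref{sec:functions} we determine all the analytic functions \(f\) for which \(f(A,B)\) is decomposable. They are the functions of one variable.

In section \ref{sec:growth} we show that Beurling's condition on the growth of the powers is the exact threshold for counterexamples with spectrum in the circle.

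\section{Rich point spectrum and local spectral theory}
\label{sec:rich}

We take our terminology from the book of Laursen and Neumann \cite{LN}. Let \(R \in \mathcal B(E),\) let \(x \in E,\) and consider the equation
\begin{align}
\label{local}
(R-\mu)u(\mu)=x
\end{align}
for an analytic \(E\)-valued function \(u.\) Given a closed set \(F \subseteq \mathbb C,\) we write \(x \in E_R(F)\) if (\ref{local}) can be solved near each point of \(\mathbb C \backslash F,\) and \(x \in \mathcal E_R(F)\) if it can be solved on the whole of \(\mathbb C \backslash F.\) Both sets are linear subspaces. The operator \(R\) has
\begin{enumerate}
\item {\em property \((C)\)} if \(E_R(F)\) is closed for every closed set \(F,\)
\item {\em property \((\delta)\)} if \(E=\mathcal E_R({\rm clos}\, U_1)+\mathcal E_R({\rm clos}\, U_2)\) for every open cover \(\{U_1,U_2\}\) of \(\mathbb C,\)
\item {\em property \((\beta)\)} if, for analytic \(E\)-valued functions \(u_n\) on any open set, locally uniform convergence of \((R-\mu)u_n(\mu)\) to zero implies locally uniform convergence of \(u_n\) to zero.
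\end{enumerate}
An operator is decomposable if and only if it has \((\beta)\) and \((\delta),\) and \((\beta)\) implies \((C)\) \cite[Section 1.2]{LN}. It is immediate from the definitions that \((C)\) and \((\delta)\) pass from a direct sum to its summands.

Let us call \(F \subseteq \mathbb C\) a {\em spanning set} for \(R\) if
\[
\bigcup_{z \in F} \ker (R-z)
\]
is total in \(E.\) In these terms, the operators with rich point spectrum of \cite{LLPZ} are those whose point spectrum contains an open disc and for which every such disc is a spanning set. By analogy, we say that \(R\) has {\em rich point spectrum along the unit circle} \(\mathbb T\) if every open arc of \(\mathbb T\) is a spanning set. The next lemma is the intertwining principle of \cite[Section 3]{LLPZ}, stated for one spanning set at a time.

\begin{lemma}
\label{inter}
Let \(F\) be a spanning set for \(R.\) If \(XR=R'X\) for some operator \(R'\) and some nonzero operator \(X,\) then \(F\) contains an eigenvalue of \(R'.\)
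\end{lemma}
\begin{proof}
By totality there are \(z \in F\) and \(x \in \ker (R-z)\) with \(Xx \neq 0,\) and \(R'Xx=zXx.\)
\end{proof}

\begin{theorem}
\label{obstruction}
Let \(R\) be an operator on a Hilbert space \(H,\) let \(F\) be a closed spanning set for \(R,\) and suppose that \(R\) has an eigenvalue \(\lambda \notin F.\) Then
\begin{enumerate}
\item[{\rm (a)}] \(R\) is not decomposable,
\item[{\rm (b)}] \(R^\ast\) does not have property \((\delta),\)
\item[{\rm (c)}] if \(R-\lambda\) is not onto, then \(R\) does not have property \((C).\)
\end{enumerate}
\end{theorem}
\begin{proof}
Choose \(r>0\) such that \({\rm clos}\,D(\lambda,2r)\) does not meet \(F,\) and let \(U_1=D(\lambda,2r)\) and \(U_2=\mathbb C \backslash {\rm clos}\, D(\lambda,r).\)

(a) Suppose that (\ref{dec}) holds, and let \(R'\) be the operator induced by \(R\) on \(H/Y_2 \cong Y_1/(Y_1 \cap Y_2).\) For \(z \notin U_1,\) the inverse of \(z-R|Y_1\) is a power series in \(R|Y_1-\lambda,\) so it leaves \(Y_1 \cap Y_2\) invariant. Hence \(\sigma(R') \subseteq U_1.\) The quotient map intertwines \(R\) and \(R',\) and by Lemma \ref{inter} it is zero. Thus \(Y_2=H,\) which is impossible because \(\lambda \notin U_2.\)

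(b) Suppose that \(R^\ast\) has \((\delta),\) and use the cover formed by the complex conjugates of \(U_1\) and \(U_2.\) Every \(x \in H\) is then a sum \(x_1+x_2,\) where \(x_1\) lies in the range of \(R^\ast-\overline z\) for all \(z \in F,\) and \(x_2\) lies in the range of \(R^\ast-\overline \lambda.\) The vector \(x_1\) is orthogonal to a total set, so \(x=x_2.\) Therefore \(R^\ast-\overline \lambda\) is onto, and \(\lambda\) cannot be an eigenvalue of \(R.\)

(c) The subspace \(H_R(F)\) contains \(\ker(R-z)\) for every \(z \in F,\) so it is dense. It lies in the range of \(R-\lambda,\) so it is not all of \(H.\)
\end{proof}

\section{Two commuting bilateral weighted shifts}
\label{sec:shifts}

With the paper of Ingham \cite{I} in mind, we call \((\theta_k)_{k \geq 1}\) an {\em Ingham sequence} if it is nonincreasing and
\[
\inf_{k \geq 1} \sqrt{k}\, \theta_k>0, \qquad \sum_{k=1}^\infty \frac{\theta_k}{k}=\infty.
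\]
If \(c>0\) and \(\ell\) is a positive integer, then \((c\,\theta_{\ell k})\) is again an Ingham sequence, because \(\theta_{\ell k}/k\) dominates the sum of \(\theta_i/i\) over \(\ell k \leq i<\ell(k+1).\)

From now on we fix an Ingham sequence \((\varepsilon_k)\) such that
\begin{align}
\label{small}
\lim_{k \to \infty} \varepsilon_k \log k=0,
\end{align}
and we put \(\varepsilon_0=\varepsilon_1.\) One possible choice is \(\varepsilon_k=[\log (k+2) \log \log (k+16)]^{-1}.\) For \((m,n) \in \mathbb Z^2\) and \(k \geq 1\) let
\begin{align*}
\tau_k(m,n) & = \max \bigl\{0,\ \min \{|m|,\,|n|,\,k-|m|,\,k-|n|\} \bigr\},\\
\varphi(m,n) & = \sup_{k \geq 1} \varepsilon_k \tau_k(m,n),\\
\omega(m,n) & = (1+|m|+|n|)^2 e^{\varphi(m,n)}.
\end{align*}
All three functions are symmetric in \(m\) and \(n.\) The construction rests on the contrast between the first two parts of the following lemma.

\begin{lemma}
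\label{weight}
Let \(m,n,j \in \mathbb Z\) and \(M=\max \{|m|,|n|\}.\) Then
\begin{enumerate}
\item[{\rm (a)}] \(|\varphi(m+j,n)-\varphi(m,n)| \leq \varepsilon_{|n|} \min \{|j|,|n|\},\)
\item[{\rm (b)}] \(\varphi(m,n) \geq \varepsilon_{2M} \min \{|m|,|n|\},\)
\item[{\rm (c)}] \(|\varphi(m+1,n)-\varphi(m,n)| \leq \varepsilon_M.\)
\end{enumerate}
\end{lemma}
\begin{proof}
The function \(\tau_k(\cdot,n)\) is Lipschitz with constant one, it takes values in \([0,|n|],\) and it vanishes identically for \(k \leq |n|.\) Hence each \(\varepsilon_k\tau_k\) satisfies the estimate in (a), and so does the supremum. Part (b) is trivial for \(M=0,\) and otherwise \(\tau_{2M}(m,n)=\min \{|m|,|n|\}.\) Part (c) follows like part (a), since \(\tau_k(m,n)=\tau_k(m+1,n)=0\) for \(k<M.\)
\end{proof}

Let \(H\) be a Hilbert space with orthonormal basis \((e_{m,n})_{(m,n) \in \mathbb Z^2},\) and define
\begin{align}
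\label{shifts}
Se_{m,n}=\frac{\omega(m,n)}{\omega(m+1,n)}\, e_{m+1,n}, \qquad Te_{m,n}=\frac{\omega(m,n)}{\omega(m,n+1)}\, e_{m,n+1}.
\end{align}
By Lemma \ref{weight}(c), the quotients in (\ref{shifts}) tend to one as \(|m|+|n| \to \infty.\) Thus \(S\) and \(T\) are bounded and invertible, and they are compact perturbations of the unweighted shifts \(S^\circ\) and \(T^\circ.\) They commute, since both \(ST\) and \(TS\) take \(e_{m,n}\) to \(\omega(m,n)\,\omega(m+1,n+1)^{-1}e_{m+1,n+1}.\)

The closed span of a row \(\{e_{m,n} \colon m \in \mathbb Z\}\) reduces \(S.\) Let \(S_n\) be the restriction of \(S\) to it. Lemma \ref{weight}(a) gives, for all \(j \in \mathbb Z,\)
\begin{align}
\label{rows}
\|S_n^j\| \leq (1+|j|)^2 v_n(j), \qquad \text{where} \quad v_n(j)=\exp \bigl( \varepsilon_{|n|} \min \{|j|,|n|\} \bigr).
\end{align}
The restrictions of \(T\) to the columns obey the same bound. For each \(N \geq 1\) we have \(\log v_n(j) \leq \max \{\varepsilon_1N, \varepsilon_N |j|\},\) and therefore
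\begin{align}
\label{subexp}
\sup_{n \in \mathbb Z} \log v_n(j)=o(|j|) \quad \text{as } |j| \to \infty.
\end{align}
Consequently the spectra of \(S\) and \(T\) lie in \(\mathbb T.\)

Let \(\mathcal O\) be the algebra of functions analytic in a neighborhood of the torus \(\mathbb T^2.\) The Laurent coefficients \(f_{m,n}\) of \(f \in \mathcal O\) decay exponentially, so by (\ref{subexp}) the series \(f(S,T)=\sum f_{m,n}S^mT^n\) converges in norm.

The usual formula for the eigenvectors of a bilateral weighted shift \cite{Sh}, on which \cite[Section 6]{LLPZ} is based, has an obvious counterpart in two variables. Since \(1/\omega\) is square summable,
\begin{align}
\label{field}
h(z,w)=\sum_{(m,n) \in \mathbb Z^2} \frac{z^{-m}w^{-n}}{\omega(m,n)}\, e_{m,n}
\end{align}
defines a continuous mapping \(h \colon \mathbb T^2 \to H \backslash \{0\}.\)

\begin{proposition}
\label{eigen}
If \(f \in \mathcal O\) and \(\xi \in \mathbb T^2,\) then \(f(S,T)h(\xi)=f(\xi)h(\xi),\) and \(f(S,T)-f(\xi)\) is not onto.
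\end{proposition}
\begin{proof}
Equation (\ref{shifts}) yields \(Sh(z,w)=zh(z,w)\) and \(Th(z,w)=wh(z,w),\) and the first assertion follows. Next, \(f(S,T)\) is a compact perturbation of \(f(S^\circ,T^\circ),\) which is unitarily equivalent to multiplication by \(f\) on \(L^2(\mathbb T^2).\) If \(f(S,T)-f(\xi)\) were onto, then multiplication by \(f-f(\xi)\) would have closed range of finite codimension. On a nonatomic measure space this forces the multiplier to be essentially bounded away from zero, whereas \(f-f(\xi)\) is continuous and vanishes at \(\xi.\)
\end{proof}

\section{Decomposability of the two shifts}
\label{sec:dec}

Each \(S_n\) has powers of polynomial growth, so it has a smooth functional calculus. The difficulty is that a fixed smooth function of \(S_n\) need not be bounded uniformly in \(n.\) We get around it by smoothing the function differently on each row. The smoothing measures are the convolution products used by Ingham \cite{I}, see also \cite[Section 1.3]{Ho}, cut off after finitely many factors.

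\begin{lemma}
\label{mollify}
For every \(\delta>0\) there are a constant \(C\) and probability measures \(\mu_n\) on \(\mathbb T,\) supported in the arc \(\{e^{it} \colon |t| \leq \delta\},\) such that
\[
|\widehat \mu_n(j)| \leq \frac{C}{v_n(j)} \qquad \text{for all } n,j \in \mathbb Z.
\]
\end{lemma}
\begin{proof}
Let \(N=|n|\) be large, and put \(\varepsilon=\varepsilon_N\) and \(J=\lfloor \varepsilon N \rfloor \geq 1.\) Convolve the uniform probability measures on the intervals \([-e\varepsilon/k,e\varepsilon/k]\) for \(1 \leq k \leq J,\) and let \(\mu_n\) be the image of the result under \(t \mapsto e^{it}.\) The half-lengths of these intervals add up to at most \(e\varepsilon_N(1+\log (\varepsilon_1N)).\) By (\ref{small}), this is less than \(\delta\) for all \(N\) beyond some \(N_0.\) For \(j \neq 0\) we have
\[
\widehat \mu_n(j)=\prod_{k=1}^J \frac{\sin (e\varepsilon j/k)}{e\varepsilon j/k}.
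\]
Every factor has modulus at most one, and those with \(k \leq \varepsilon |j|\) have modulus at most \(1/e.\) There are \(\lfloor \varepsilon \min \{|j|,N\} \rfloor\) factors of the latter kind, so \(|\widehat \mu_n(j)| \leq e/v_n(j).\) This also holds for \(j=0.\) When \(|n| \leq N_0\) we have \(v_n \leq \exp (\varepsilon_1N_0),\) and we take for \(\mu_n\) the point mass at \(1.\)
\end{proof}

\begin{theorem}
\label{directsum}
Let \((W_n)_{n \in \mathbb Z}\) be invertible Hilbert space operators such that \(\|W_n^j\| \leq (1+|j|)^2v_n(j)\) for all \(n,j \in \mathbb Z,\) and let \(W=\bigoplus W_n.\) If \(f\) is analytic in a neighborhood of \(\mathbb T,\) then \(f(W)\) is super-decomposable.
\end{theorem}
\begin{proof}
By (\ref{subexp}), the spectrum of \(W\) lies in \(\mathbb T,\) and so does the spectrum of its restriction to any closed subspace invariant under \(W\) and \(W^{-1}.\) Each \(v_n\) is bounded, so \(u \mapsto u(W_n)=\sum_j \widehat u(j)W_n^j\) is an algebra homomorphism on \(C^\infty(\mathbb T).\)

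Let \(\{U_1,U_2\}\) be an open cover of \(\mathbb C,\) and let \(O_i=\{z \in \mathbb T \colon f(z) \in U_i\}.\) Choose \(\chi_i,\gamma_i \in C^\infty(\mathbb T)\) supported in \(O_i,\) such that \(\chi_1+\chi_2=1\) and \(\gamma_i=1\) near \(\supp \chi_i.\) Then choose \(\delta>0\) so small that \(\gamma_i=1\) within arc distance \(2\delta\) of \(\supp \chi_i,\) and \(O_i\) contains all the points within arc distance \(\delta\) of \(\supp \gamma_i.\) Let \(\mu_n\) and \(C\) be given by Lemma \ref{mollify}. We have
\[
\|(\chi_i \ast \mu_n)(W_n)\| \leq C \sum_{j \in \mathbb Z} (1+|j|)^2 |\widehat \chi_i(j)|,
\]
and the right hand side does not depend on \(n.\) Hence
\[
P_i=\bigoplus_{n \in \mathbb Z} (\chi_i \ast \mu_n)(W_n)
\]
is a bounded operator that commutes with \(W,\) and \(P_1+P_2=I.\) Let \(Y_i\) be the closure of the range of \(P_i.\) By the spectral mapping theorem, it suffices to prove that \(\sigma(W|Y_i) \subseteq O_i.\)

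Fix \(i\) and \(\lambda \in \mathbb T \backslash O_i.\) The function \(g_n=\gamma_i \ast \mu_n\) vanishes near \(\lambda\) and equals one on the support of \(\chi_i \ast \mu_n.\) Thus \(q_n(z)=g_n(z)/(\lambda-z)\) is smooth, and
\[
\lambda\, \widehat q_n(j)-\widehat q_n(j-1)=\widehat g_n(j).
\]
We iterate this relation towards \(+\infty\) if \(j \geq 0,\) and towards \(-\infty\) if \(j<0.\) Since \(|\lambda|=1\) and \(v_n(j)\) is nondecreasing in \(|j|,\) we get
\[
|\widehat q_n(j)| \leq \sum_{|k| \geq |j|} |\widehat g_n(k)| \leq \frac{C}{v_n(j)} \sum_{|k| \geq |j|} |\widehat \gamma_i(k)|.
\]
The last sum decays faster than any power of \(|j|,\) so \(Q=\bigoplus q_n(W_n)\) is bounded. It commutes with \(W\) and \(P_i,\) hence it leaves \(Y_i\) invariant. Finally,
\[
(\lambda-W)QP_i=\bigoplus_{n \in \mathbb Z} \bigl[g_n \cdot (\chi_i \ast \mu_n)\bigr](W_n)=P_i,
\]
which shows that \(Q|Y_i\) is the inverse of \(\lambda-W|Y_i.\)
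\end{proof}

Consider now the commuting operators
\begin{align}
\label{AB}
A=S \oplus S^\ast, \qquad B=T \oplus T^\ast
\end{align}
on \(H \oplus H.\) They are compact perturbations of two commuting unitary operators, and by Proposition \ref{eigen} the spectrum of each is \(\mathbb T.\)

\begin{corollary}
\label{onevar}
The operators \(S,T,A,B\) are super-decomposable, and so is any function of one of them that is analytic near \(\mathbb T.\)
\end{corollary}
\begin{proof}
In view of (\ref{rows}), Theorem \ref{directsum} applies to \(W_n=S_n\) and to \(W_n=S_n \oplus S_n^\ast.\) For \(T\) and \(B\) use columns in place of rows.
\end{proof}

\section{The sum and the product}
\label{sec:sum}

Our next task is to show that small parts of the family (\ref{field}) are already total. The role of analytic continuation is played by the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}, which we need in the following form.

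\begin{theorem}[Denjoy--Carleman]
\label{DC}
Let \((L_j)\) be a positive nondecreasing sequence with \(\sum 1/L_j=\infty.\) Let \(u\) be a smooth function on an interval such that \(|u^{(j)}| \leq (CL_j)^j\) for some constant \(C\) and all \(j \geq 1.\) If \(u\) vanishes on a nonempty open subinterval, then \(u=0.\)
\end{theorem}

The estimate that links it to our weight is due to Ingham \cite{I}. We include the short proof.

\begin{lemma}
\label{ingham}
For every Ingham sequence \((\theta_k)\) there is a nondecreasing sequence \(L_j \geq j\) such that \(\sum 1/L_j=\infty\) and
\[
\sum_{k=1}^\infty k^j e^{-k\theta_k} \leq L_j^j \qquad \text{for all } j \geq 1.
\]
\end{lemma}
\begin{proof}
Let \(c>0\) satisfy \(\theta_k \geq c/\sqrt k.\) The series \(\sum e^{-k\theta_k/2}\) converges, so it is enough to estimate \(k^je^{-k\theta_k/2}.\) For \(k \leq j^4\) we have \(\theta_k \geq \theta_{j^4},\) and this quantity is at most \((2j/\theta_{j^4})^j.\) For \(k>j^4\) we have \(\sqrt k \geq jk^{1/4},\) and it is at most
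\[
\bigl(k \exp (-ck^{1/4}/2)\bigr)^j \leq C^j.
\]
Hence \(L_j=C'j/\theta_{j^4}\) gives the inequality when \(C'\) is large. The series \(\sum 1/L_j\) diverges because the sum of \(\theta_k/k\) over \(j^4 \leq k<(j+1)^4\) is at most \(15\,\theta_{j^4}/j.\)
\end{proof}

By an {\em oblique curve} we mean a set of the form
\[
\Gamma(a,b,\zeta)=\{(z,w) \in \mathbb T^2 \colon z^aw^b=\zeta\},
\]
where \(a\) and \(b\) are nonzero integers and \(\zeta \in \mathbb T.\) To each vector \(y \in H\) we attach the continuous function
\begin{align}
\label{gy}
g(z,w)=\langle h(z,w),y \rangle=\sum_{(m,n) \in \mathbb Z^2} c(m,n)z^{-m}w^{-n}, \qquad c(m,n)=\frac{\langle e_{m,n},y \rangle}{\omega(m,n)}.
\end{align}
By the Cauchy--Schwarz inequality,
\begin{align}
\label{summable}
\sum_{(m,n) \in \mathbb Z^2} |c(m,n)|\,e^{\varphi(m,n)}<\infty.
\end{align}

\begin{theorem}
\label{total}
If an open set \(O \subseteq \mathbb T^2\) contains an oblique curve, then \(\{h(\xi) \colon \xi \in O\}\) is total in \(H.\)
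\end{theorem}
\begin{proof}
Suppose that \(O \supseteq \Gamma(a,b,\zeta)\) and that the function \(g\) in (\ref{gy}) vanishes on \(O.\) By compactness, \(O\) contains \(\Gamma(a,b,e^{it})\) for all \(t\) in some open interval \(I.\) Fix \((m,n) \in \mathbb Z^2\) and consider
\[
u(t)=\sum_{k \in \mathbb Z} c(m+ka,n+kb)\,e^{-ikt}.
\]
The characters of \(\mathbb T^2\) that are trivial on the subgroup \(\Gamma(a,b,1)\) are exactly the powers of \(z^aw^b.\) Therefore \(u(t)\) is the mean value of \(z^mw^ng(z,w)\) over the coset \(\Gamma(a,b,e^{it}),\) and \(u\) vanishes on \(I.\)

Let \(\ell=2(|a|+|b|+|m|+|n|).\) For large \(|k|,\) both coordinates of \((m+ka,n+kb)\) have modulus between \(|k|/2\) and \(\ell |k|/2.\) Lemma \ref{weight}(b) and (\ref{summable}) now give a constant \(C\) such that
\[
|c(m+ka,n+kb)| \leq Ce^{-|k|\theta_{|k|}} \quad \text{for } k \neq 0, \qquad \text{where } \theta_k=\varepsilon_{\ell k}/2.
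\]
This is an Ingham sequence. By Lemma \ref{ingham}, \(u\) is smooth and \(|u^{(j)}| \leq 2CL_j^j\) for \(j \geq 1.\) Theorem \ref{DC} yields \(u=0,\) and in particular \(c(m,n)=0.\) Since \((m,n)\) was arbitrary, \(y=0.\)
\end{proof}

\begin{corollary}
If \(a\) and \(b\) are nonzero integers, then \(S^aT^b\) has rich point spectrum along the unit circle.
\end{corollary}
\begin{proof}
Given an open arc \(J,\) apply Theorem \ref{total} to \(O=\{(z,w) \colon z^aw^b \in J\}.\)
\end{proof}

Let \(f \in \mathcal O.\) We say that \(\lambda \in f(\mathbb T^2)\) is a {\em redundant value} of \(f\) if there is an open disc \(D\) centered at \(\lambda\) such that \(\{h(\xi) \colon f(\xi) \notin D\}\) is total. We write \(f^\sharp\) for the element of \(\mathcal O\) whose Laurent coefficients are the complex conjugates of those of \(f.\)

\begin{lemma}
\label{redundant}
If each of \(f\) and \(f^\sharp\) has a redundant value, then \(f(S,T)\) is not decomposable, and \(f(A,B)\) has none of the properties \((C),\) \((\beta)\) and \((\delta).\)
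\end{lemma}
\begin{proof}
Let \(\lambda\) and \(D\) be as in the definition. By Proposition \ref{eigen}, all the hypotheses of Theorem \ref{obstruction} hold for \(R=f(S,T)\) and \(F=\mathbb C \backslash D.\) Hence \(f(S,T)\) is not decomposable and does not have \((C).\) In the same way, the adjoint of \(f^\sharp(S,T)\) does not have \((\delta).\) Since
\[
f(A,B)=f(S,T) \oplus f^\sharp(S,T)^\ast,
\]
this operator has neither \((C)\) nor \((\delta).\) Finally, \((\beta)\) would imply \((C).\)
\end{proof}

\begin{theorem}
\label{main}
The operators \(S\) and \(T\) in (\ref{shifts}) commute and are super-decomposable, but neither \(S+T\) nor \(ST\) is decomposable. The operators \(A\) and \(B\) in (\ref{AB}) commute and are super-decomposable, but \(A+B\) and \(AB\) have none of the properties \((C),\) \((\beta)\) and \((\delta).\)
\end{theorem}
\begin{proof}
The positive statements are in Corollary \ref{onevar}. Let \(f(z,w)\) be \(z+w\) or \(zw,\) so that \(f^\sharp=f,\) and let \(\lambda=f(1,1).\) On the oblique curve \(\Gamma(1,1,-1)\) we have \(zw=-1\) and \(z+w=2i\,{\rm Im}\,z.\) In both cases \(|f-\lambda| \geq 2\) there. By Theorem \ref{total}, the vectors \(h(\xi)\) with \(|f(\xi)-\lambda|>1\) form a total set. Thus \(\lambda\) is a redundant value, and Lemma \ref{redundant} applies.
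\end{proof}

\begin{corollary}
On Hilbert space, none of the following classes is closed under sums, or under products, of commuting elements: the decomposable operators, the super-decomposable operators, and the operators with property \((C),\) with property \((\beta),\) or with property \((\delta).\)
\end{corollary}

\section{Analytic functions of the two shifts}
\label{sec:functions}

The argument for Theorem \ref{main} works whenever some nonempty level set of \(f\) misses an oblique curve. To treat an arbitrary \(f\) we need a local version of Theorem \ref{total}. It is a simple case of the quasi-analytic form of Holmgren's theorem, for which see H\"ormander \cite{Ho2}, and we prove it directly with the cutoff functions of Ehrenpreis.

In this section the function \(g\) in (\ref{gy}) is regarded as a periodic function on \(\mathbb R^2,\) namely \(g(x)=\sum_{p \in \mathbb Z^2} c(p)e^{-ip \cdot x}.\) A vector in \(\mathbb R^2\) is called {\em oblique} if both of its coordinates are nonzero.

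\begin{lemma}
\label{holmgren}
Let \(\nu\) be an oblique vector, let \(\kappa>0,\) and suppose that
\begin{align}
\label{convex}
\nu \cdot (x-x_0) \leq -\kappa |x-x_0|^2
\end{align}
for all \(x \in \supp g\) in a neighborhood of \(x_0.\) Then \(g\) vanishes near \(x_0.\)
\end{lemma}
\begin{proof}
We may assume that \(|\nu|=1\) and that (\ref{convex}) holds on \(\supp g \cap D(x_0,r),\) where \(0<r<1.\) For \(N \geq 1\) there are smooth functions \(0 \leq \chi_N \leq 1,\) supported in \(D(x_0,r)\) and equal to one on \(D(x_0,r/2),\) such that \(|\partial^\alpha \chi_N| \leq (C_0N)^{|\alpha|}\) for \(|\alpha| \leq N.\) They are obtained by convolving the indicator function of \(D(x_0,3r/4)\) with \(N\) mollifiers of radius \(r/(8N).\) Integration by parts gives
\[
|\widehat \chi_N(\xi)| \leq \pi \min \{1,(C_1N/|\xi|)^N\}.
\]
Fix \(q \in \mathbb Z^2,\) and let \(u_N(t)\) be the integral of \(\chi_N(x)g(x)e^{iq \cdot x}\) over the line \(\nu \cdot (x-x_0)=t.\) This function is continuous and supported in \((-1,1).\) Its Fourier coefficients on \([-\pi,\pi]\) satisfy
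\begin{align}
\label{coeff}
|\widehat u_N(k)| \leq \frac{1}{2\pi} \sum_{p \in \mathbb Z^2} |c(p)|\,|\widehat \chi_N(p-q+k\nu)|.
\end{align}

Let \(s=\min \{|\nu_1|,|\nu_2|\},\) and let \(\ell \geq 3+2|q|\) be an integer. If \(|k|\) is large and \(|p-q+k\nu| \leq s|k|/2,\) then both coordinates of \(p\) have modulus between \(s|k|/4\) and \(\ell |k|/2.\) For such \(p,\) Lemma \ref{weight}(b) gives \(\varphi(p) \geq |k|\theta_{|k|}\) with the Ingham sequence \(\theta_k=s\varepsilon_{\ell k}/4.\) For all other \(p\) we use the decay of \(\widehat \chi_N.\) From (\ref{summable}) and (\ref{coeff}) we obtain
\[
|\widehat u_N(k)| \leq C_2 \left[ e^{-|k|\theta_{|k|}}+(C_3N/|k|)^N \right] \qquad \text{for } k \neq 0,
\]
with constants independent of \(N\) and \(k.\) Now take \(N=j+2.\) By Lemma \ref{ingham}, and because \(L_j \geq j,\) the function \(u_{j+2}\) has \(j\) continuous derivatives and
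\[
|u_{j+2}^{(j)}| \leq 2C_2L_j^j+4C_2\bigl(C_3(j+2)\bigr)^{j+2} \leq (C_4L_j)^j \qquad \text{for } j \geq 1.
\]

Put \(\eta=\kappa r^2/4.\) If \(|t|<\eta,\) then by (\ref{convex}) the line \(\nu \cdot (x-x_0)=t\) meets \(\supp g \cap D(x_0,r)\) only inside \(D(x_0,r/2).\) Hence \(u_N(t)\) is the integral \(u(t)\) of \(g(x)e^{iq \cdot x}\) over the corresponding chord of \(D(x_0,r),\) whatever \(N\) is. Thus \(u\) satisfies the estimates of Theorem \ref{DC} on \((-\eta,\eta),\) and it vanishes for \(t>0\) by (\ref{convex}). It follows that \(u=0\) on \((-\eta,\eta).\) This holds for every \(q \in \mathbb Z^2,\) and \(D(x_0,r)\) embeds in the torus, so \(g\) vanishes on each of these chords.
\end{proof}

\begin{lemma}
\label{level}
Every \(f \in \mathcal O\) that depends on both variables has a redundant value.
\end{lemma}
\begin{proof}
The complex numbers \(\alpha\) for which \({\rm Re}\,(\alpha f)\) is independent of a given variable on \(\mathbb T^2\) form a proper real subspace of \(\mathbb C.\) Hence there is \(\alpha \in \mathbb T\) such that the real analytic function \(\rho={\rm Re}\,(\alpha f)\) depends on both variables. The function \(\rho\) is constant on only finitely many horizontal circles, since these correspond to the zeros of the nonzero real analytic function \(x_2 \mapsto \int_0^{2\pi} |\partial_1 \rho|^2\,dx_1.\) The same is true of vertical circles. By Sard's theorem, \(\rho\) has a regular value \(t_0\) whose level set \(Z\) is nonempty and contains no horizontal or vertical circle.

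First step: an oblique curve in good position. The set \(Z\) is a finite union of disjoint analytic closed curves. A straight component is an oblique curve \(\Gamma(a,b,\zeta)\) with \(a,b\) coprime. The same pair \((a,b)\) serves for all the straight components, because they are disjoint. If there are none, put \(a=b=1.\) On each of the other components, the curvature is nonzero and the normal is oblique at all but finitely many points. Call the points where both conditions hold {\em good}. The function \(z^aw^b\) takes only finitely many values at the points of \(Z\) that are not good. Therefore some oblique curve \(\Gamma=\Gamma(a,b,\zeta)\) meets \(Z\) in good points only.

Second step: local vanishing. We claim that every \(x_1 \in \Gamma\) has an open neighborhood \(O(x_1)\) and a number \(\eta(x_1)>0\) with the following property. If a function \(g\) of the form (\ref{gy}) is supported in \(\{|\rho-t_0| \leq \eta(x_1)\},\) then it vanishes on \(O(x_1).\)

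This is clear if \(x_1 \notin Z,\) so let \(x_1\) be a good point. For one of the two unit normals \(\nu\) at \(x_1\) there are \(\kappa,r>0\) such that
\[
\nu \cdot (x-x_1) \leq -3\kappa |x-x_1|^2 \qquad \text{for } x \in Z \text{ with } |x-x_1| \leq r.
\]
Decreasing \(r,\) we may assume that \(\nu+2\kappa(x-x_1)\) is oblique whenever \(|x-x_1| \leq r.\) Let
\[
\Phi(x)=\nu \cdot (x-x_1)+\kappa |x-x_1|^2, \qquad O(x_1)=\{x \in D(x_1,r) \colon \Phi(x)>-\kappa r^2\}.
\]
We have \(\Phi \leq -2\kappa r^2\) at the points of \(Z\) on the circle \(|x-x_1|=r.\) By compactness there is \(\eta(x_1)>0\) such that \(\Phi<-\kappa r^2\) at the points of this circle where \(|\rho-t_0| \leq \eta(x_1).\) Suppose that \(g\) is supported as in the claim and that \(\supp g\) meets \(O(x_1).\) Then the maximum of \(\Phi\) on \(\supp g \cap {\rm clos}\,D(x_1,r)\) is attained at a point \(x_0\) of the open disc. The inequality \(\Phi(x) \leq \Phi(x_0)\) is precisely (\ref{convex}) for the oblique vector \(\nu+2\kappa(x_0-x_1).\) By Lemma \ref{holmgren} we get \(x_0 \notin \supp g,\) and this contradiction proves the claim.

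Third step: conclusion. Cover \(\Gamma\) with finitely many of the sets \(O(x_1),\) and let \(\eta\) be the least of the corresponding numbers \(\eta(x_1).\) Choose \(\lambda \in f(Z).\) If \(y\) is orthogonal to all \(h(\xi)\) with \(f(\xi) \notin D(\lambda,\eta),\) then \(g\) is supported in \(\{|\rho-t_0| \leq \eta\}.\) Hence \(g\) vanishes on a neighborhood of \(\Gamma,\) and \(y=0\) by Theorem \ref{total}.
\end{proof}

\begin{theorem}
\label{classification}
Let \(f \in \mathcal O.\) If \(f\) depends on at most one variable, then \(f(A,B)\) is super-decomposable. Otherwise \(f(A,B)\) has none of the properties \((C),\) \((\beta)\) and \((\delta).\)
\end{theorem}
\begin{proof}
The first assertion is Corollary \ref{onevar}. If \(f\) depends on both variables then so does \(f^\sharp,\) and the second assertion follows from Lemmas \ref{redundant} and \ref{level}.
\end{proof}

\begin{corollary}
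There are commuting super-decomposable Hilbert space operators \(X\) and \(Y,\) both compact perturbations of selfadjoint operators and both with spectrum \([-2,2],\) such that none of \(X+Y,\) \(XY\) and \(X+iY\) is decomposable.
\end{corollary}
\begin{proof}
Take \(X=A+A^{-1}\) and \(Y=B+B^{-1}\) in Theorem \ref{classification}.
\end{proof}

\section{The growth of the powers}
\label{sec:growth}

Colojoar\u{a} and Foia\c{s} \cite[Chapter 5]{CF} showed that an invertible operator \(R\) is decomposable if it satisfies Beurling's condition
\[
\sum_{k \in \mathbb Z} \frac{\log \|R^k\|}{1+k^2}<\infty.
\]
Under this condition the partitions of unity can be taken in the closed algebra generated by \(R\) and \(R^{-1},\) unlike those of section \ref{sec:dec}, and our problem has a positive answer. We now show that no weaker regular bound on the powers is enough. Part (a) below is classical and is included for comparison. The requirement \(\psi(k) \geq \sqrt k\) is only a normalization, since adding \(\sqrt k\) to \(\psi\) affects neither the monotonicity assumptions nor the convergence of the series.

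\begin{theorem}
\label{sharp}
Let \(\psi(k) \geq \sqrt k\) be a nondecreasing sequence such that \(\psi(k)/k\) is nonincreasing, and consider the condition
\begin{align}
\label{growth}
\|A^{\pm k}\|+\|B^{\pm k}\|=O(e^{\psi(k)}) \quad \text{as } k \to \infty.
\end{align}
\begin{enumerate}
\item[{\rm (a)}] If \(\sum \psi(k)/k^2<\infty,\) then any two commuting invertible Banach space operators that satisfy (\ref{growth}) have decomposable sum and product.
\item[{\rm (b)}] If \(\sum \psi(k)/k^2=\infty,\) then the operators \(A\) and \(B\) of Theorems \ref{main} and \ref{classification} can be chosen to satisfy (\ref{growth}).
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The weight \(\varpi(m,n)=\max \{1,\|A^mB^n\|\}\) is submultiplicative, and
\[
\log \varpi(km,kn) \leq C+(|m|+|n|)\psi(k) \qquad \text{for } k \geq 1.
\]
Thus \(\sum_{k \geq 1} k^{-2} \log \varpi(km,kn)\) converges for every \((m,n).\) By a theorem of Domar \cite{D}, this makes the semisimple convolution algebra \(\ell^1(\mathbb Z^2,\varpi)\) regular. Every operator in the range of a unital homomorphism from a regular semisimple commutative Banach algebra into \(\mathcal B(E)\) is decomposable, see \cite{N} and \cite[Section 4.4]{LN}. Apply this to the homomorphism \(c \mapsto \sum c(m,n)A^mB^n.\)

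(b) Consider the nonincreasing sequence
\[
b_k=\min \left\{ \frac{\psi(k)}{2k},\ \frac{1}{\log (k+1)} \right\}.
\]
We claim that \(\sum b_k/k=\infty.\) This is clear if the minimum is the first term for all large \(k.\) Otherwise \(b_N=1/\log (N+1)\) for arbitrarily large \(N.\) For such \(N\) the sum of \(b_k/k\) over \(\sqrt N \leq k \leq N\) is at least \(1/2-o(1),\) and again the series diverges. Now let
\[
s_k=1+\sum_{i=1}^k \frac{b_i}{i}, \qquad \varepsilon_k=\max \left\{ \frac{b_k}{s_k},\ \frac{1}{2\sqrt k} \right\}.
\]
By the Abel--Dini theorem, \(\sum b_k/(ks_k)=\infty,\) so \((\varepsilon_k)\) is an Ingham sequence. It satisfies (\ref{small}) because \(s_k \to \infty,\) and \(\varepsilon_k \leq \psi(k)/(2k).\) Carry out the construction of section \ref{sec:shifts} with this sequence. For \(n,j \neq 0\) the two monotonicity assumptions give
\[
\log v_n(j) \leq \frac{\psi(|n|)}{2|n|} \min \{|j|,|n|\} \leq \frac{\psi(|j|)}{2},
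\]
and \(v_0=1.\) By (\ref{rows}), the norms of \(A^{\pm k}\) and \(B^{\pm k}\) are at most \((1+k)^2e^{\psi(k)/2},\) which is \(O(e^{\psi(k)})\) since \(\psi(k) \geq \sqrt k.\)
\end{proof}

\section{Some open questions}

The construction does not seem to reach the following questions.
\begin{enumerate}
\item Our summands have one-dimensional spectra and resolvents of very fast growth. Is the sum of two commuting generalized scalar operators with arbitrary spectra decomposable?
\item Does the sum of two commuting subnormal operators always have property \((\beta)\)?
\item The operators \(A\) and \(B\) are compact perturbations of commuting unitary operators. Which ideals of compact operators contain the perturbations in some counterexample of this kind?
\end{enumerate}

\end{document}
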